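\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CP}{{\mathbb {CP}}}
\newcommand{\HP}{{\mathbb {HP}}}
\newcommand{\OP}{{\mathbb {OP}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rational Projective Planes with Torsion of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth rational projective plane of dimension greater than 16 is cobordant to one whose total integral homology is $\Z^3\oplus(\Z/2)^r$. In particular, such manifolds exist in dimensions 32, 128 and 256. The exponent 2 is the smallest possible, and we give a lower bound showing that torsion must then occur in all but logarithmically many degrees. The proof applies surgery over a space in which the low Pontryagin classes are made torsion without creating homology classes of order 4.
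\end{abstract}

\maketitle

\section{Introduction}

The manifolds $\CP^2$, $\HP^2$ and $\OP^2$ have total integral homology $\Z^3$. By Adams' theorem on the Hopf invariant \cite{ad}, no closed manifold of dimension greater than 16 shares this property, even modulo odd torsion. The situation changes when all torsion is ignored. A \emph{rational projective plane} is a simply-connected, closed, smooth $n$-manifold $M$ with
$$H^*(M;\Q)=\begin{cases}\Q & *=0,\ n/2,\ n;\\ 0&\text{otherwise.}\end{cases}$$
Su \cite{su} proved that in dimensions $n>16$ one must have $n=8k$ with $k\geq4$, and that infinitely many homeomorphism types occur for $n=32$. Fowler and Su \cite{fs} showed that $k$ has at most two nonzero binary digits. Kennard and Su \cite{ks} proved that the dimensions $16<n\leq512$ which occur are exactly 32, 128 and 256; they report that Kreck and Zagier found this independently.

The examples in \cite{su,ks} come from the rational surgery theorem of Barge \cite{bg} and Sullivan \cite{s1}, which gives no control on the torsion. We ask how close to an integral projective plane such a manifold can be. The answer is that elements of order two are the only torsion needed.

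\begin{theorem}\label{main}
Every rational projective plane of dimension $n>16$ is oriented cobordant to a rational projective plane $M$ with
$$2\cdot\Tors H_*(M;\Z)=0.$$
In particular, for $n=32$, $128$ and $256$ there exist simply-connected, closed, smooth $n$-manifolds $M$ such that, for some integers $r_j\geq 0$,
$$H^j(M;\Z)=\begin{cases}\Z\oplus(\Z/2)^{r_j} & j=0,\ n/2,\ n;\\ (\Z/2)^{r_j}&\text{otherwise.}\end{cases}$$
The homotopy type of each such $M$ contains infinitely many homeomorphism types of closed smooth manifolds.
\end{theorem}

These manifolds satisfy $H^*(M;\Z[\frac12])\cong\Z[\frac12][\alpha]/\langle\alpha^3\rangle$. Thus the existence theorems of \cite{su,ks} hold with $\Q$ replaced by any commutative ring in which 2 is invertible, for example by $\F_p$ for any odd prime $p$. Adams' theorem shows that the exponent 2 cannot be lowered. Our second result says more: the total amount of torsion, measured degree by degree, cannot be lowered by much. For a rational projective plane $M^n$, let
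$$\tau(M)=\prod_{0<j<n/2}\exp H_j(M;\Z),$$
where $\exp$ denotes the exponent of a finite group.

\begin{theorem}\label{lower}
If $M$ is a rational projective plane of dimension $n>16$, then $2^{n/2}$ divides $n^2\,\tau(M)$.
\end{theorem}

Hence, in each dimension $n>16$ that supports a rational projective plane, the least value of $\tau$ lies between $2^{n/2}/n^2$ and $2^{n/2}/4$. For example, the manifolds of Theorem \ref{main} in dimension 256 have nonzero homology in at least 112 of the degrees $0<j<128$. We do not determine the exact minimum of $\tau$, and we do not settle any of the dimensions left open in \cite{ks}. Theorem \ref{main} applies in every dimension that turns out to occur.

The main tool is surgery over a space $B\to BSO$, in the manner of Kreck \cite{kr}. Away from 2, we take for $B$ a connected cover of $BSO$, and we rely on a theorem of Burklund, Hahn and Senger \cite{bhs,bs}. The main new step is at the prime 2. There we build a tower of fibrations over $BSO$ that kills $p_1,\ldots,p_{k-1}$ rationally, keeps the other Pontryagin classes indivisible, and moves all elements of order 4 to high degrees. Mahowald's description of $H\Z$ as a Thom spectrum then turns homology classes of the tower into manifolds. In section 2, we prove the realization theorem that we need. In section 3, we construct $B$ and prove Theorems \ref{main} and \ref{lower}.

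\section{Surgery with torsion of order two}

Homology has integer coefficients unless stated otherwise. We orient a rational projective plane $M^{8k}$ so that its signature is 1. Then a generator $\alpha$ of $H^{4k}(M;\Z)/\Tors$ satisfies $\langle\alpha^2,[M]\rangle=1$, and modulo torsion $p_k=x\alpha$ and $p_{2k}=y\alpha^2$ for integers $x$ and $y$. Thus
\begin{equation}\label{numbers}
p_k^2[M]=x^2,\qquad p_{2k}[M]=y,
\end{equation}
and all other Pontryagin numbers vanish.

For a map $\theta:B\to BSO$, regarded as a fibration, let $\Omega_n(B)$ be the cobordism group of closed smooth $n$-manifolds with a lift of the stable normal bundle to $B$. It is the $n$th homotopy group of the Thom spectrum of $\theta$.

\begin{theorem}\label{real}
Let $M$ be a rational projective plane of dimension $8k$, and let $\theta:B\to BSO$ be a map from a simply-connected space of finite type. Suppose that

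\textup{(i)} the groups $H_j(B)$ for $0<j<4k$, and $\Tors H_{4k}(B)$, are annihilated by $2$;

\textup{(ii)} $H^{4k}(B;\Q)$ is spanned by $\theta^*p_k$; and

\textup{(iii)} the cobordism class of $M$ lies in the image of $\Omega_{8k}(B)\to\Omega^{SO}_{8k}$.

Then $M$ is oriented cobordant to a rational projective plane $M'$ such that $2\cdot\Tors H_*(M')=0$.
\end{theorem}

\begin{proof}
Put $q=4k$. By (iii), $M$ is cobordant to a manifold $N$ with a lift $f:N\to B$ of its normal bundle. After surgery below the middle dimension \cite[Corollary 1]{kr}, we may assume that $f$ is $q$-connected. Then $N$ is simply-connected and $H_j(N)\cong H_j(B)$ for $j<q$.

The intersection form on $H_q(N)/\Tors$ is unimodular of signature 1, so it is isomorphic to $\langle1\rangle^{r+1}\oplus\langle-1\rangle^r$ for some $r$. Let $z\in H_q(N;\Q)$ be Poincar\'e dual to $f^*\theta^*p_k=-p_k(N)$. By \eqref{numbers}, $z\cdot z=x^2$. We claim that $z^\perp$ contains a totally isotropic subspace of dimension $r$. If $x\neq0$, Witt cancellation gives $z^\perp\cong\langle1\rangle^{r}\oplus\langle-1\rangle^r$ over $\Q$, and the claim follows. If $x=0$, take a maximal totally isotropic subspace containing $z$.

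This subspace meets $H_q(N)/\Tors$ in a direct summand. Lift a basis of the summand to classes $e_1,\ldots,e_r\in H_q(N)$. Since $e_i\cdot z=0$, condition (ii) shows that $f_*e_i$ is torsion, and so $f_*(2e_i)=0$ by (i). The relative Hurewicz theorem gives $\pi_{q+1}(B,N)\cong H_{q+1}(B,N)$. Hence $2e_i$ is represented by a sphere in $N$ that is null-homotopic in $B$. As $e_i\cdot e_j=0$, the Whitney trick makes these spheres embedded and disjoint. Their normal bundles are stably trivial and have Euler number zero, so they are trivial, $q$ being even.

Let $N_0$ be the complement of open tubular neighborhoods of the spheres, and let $M'$ be the result of surgery on them. Up to homotopy, $N$ is obtained from $N_0$ by attaching $r$ cells of dimension $q$ and $r$ cells of dimension $2q$. Similarly, $M'$ is obtained from $N_0$ by attaching cells of dimensions $q+1$ and $2q$. So $M'$ is simply-connected, $H_j(M')\cong H_j(N)$ for $j\leq q-2$, and $H_{q-1}(M')\cong H_{q-1}(N_0)$. The pair $(N,N_0)$ gives an exact sequence
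$$0\to H_q(N_0)\to H_q(N)\xrightarrow{\ \phi\ }\Z^r\xrightarrow{\ \partial\ }H_{q-1}(N_0)\to H_{q-1}(N)\to0,$$
where $\phi$ records the intersection numbers with the classes $2e_i$. By unimodularity, the image of $\phi$ is $2\Z^r$.

In the corresponding sequence with $\F_2$ coefficients, $\phi$ is zero, because the spheres are null-homologous mod 2. So the mod 2 version of $\partial$ is injective. Now let $g\in H_{q-1}(N_0)$. Since $2H_{q-1}(N)=0$, we have $2g=\partial m$ for some $m\in\Z^r$. Reducing mod 2 shows that $m\in2\Z^r$, and therefore $2g=0$.

Thus $2H_j(M')=0$ for $0<j<q$. The group $H_q(M')$ is the quotient of $H_q(N_0)$, which has rank $r+1$, by the $r$ independent classes $2e_i$. It therefore has rank one. Poincar\'e duality now shows that $M'$ is a rational projective plane. It also gives $\Tors H_j(M')\cong\Tors H_{2q-1-j}(M')$, which controls the remaining torsion.
\end{proof}

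\section{Rational projective planes}

Throughout this section, $n=8k$ with $k\geq4$, and $M$ is a rational projective plane of dimension $n$. We construct a space $B$ as in Theorem \ref{real}, first at the prime 2 and then away from 2.

\subsection{Bockstein homology}
For a space $X$ of finite type, let
$$h^*(X)=\ker\Sq^1/\operatorname{im}\Sq^1$$
be the homology of the differential algebra $(H^*(X;\F_2),\Sq^1)$. If $b_j$ is the $j$th rational Betti number, and $d_j$ is the number of summands $\Z/2^s$ with $s\geq2$ in $H_j(X)$, then
\begin{equation}\label{count}
\dim h^j(X)=b_j+d_j+d_{j-1}.
\end{equation}
We will use the classical computation $h^*(BSO)=\F_2[p_1,p_2,\ldots]$, in which $p_i$ stands for its reduction $w_{2i}^2$. In particular, $2\cdot\Tors H_*(BSO)=0$.

For a mod 2 class $g$ of odd degree, put $\lambda g=\Sq^{|g|-1}g$. Then $\Sq^1\lambda g=g^2$, so elements of odd degree in $h^*(X)$ have square zero. For a mod 2 class $a$ of positive even degree, the classes
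$$a^2\qquad\text{and}\qquad c(a)=a\Sq^1a+\lambda\Sq^1a$$
are $\Sq^1$-cycles. We write $E(a)=\F_2[a^2]\otimes\Lambda[c(a)]$. When we say that $h^*(X)$ equals a tensor product of such algebras and others, we mean that the multiplication map from that tensor product is an isomorphism.

Let $\rho$ be reduction mod 2, and let $\delta:H^j(-;\Z/4)\to H^{j+1}(-;\F_2)$ be the Bockstein of $\Z/2\to\Z/8\to\Z/4$. The Pontryagin square $\mathfrak P(a)\in H^{2|a|}(X;\Z/4)$ satisfies
\begin{equation}\label{square}
\rho\,\mathfrak P(a)=a^2,\qquad\delta\,\mathfrak P(a)=c(a)\qquad\text{in }h^*(X).
\end{equation}
This is Browder's formula for the second Bockstein of a square \cite[\S5]{br}. The next lemma is also classical (see \cite[\S5]{br}); we include a proof of the form we use.

\begin{lemma}\label{em}
Let $F=K(G,2m-1)$ with $m\geq2$, and let $\iota$ be its fundamental class. There is a set $\mathcal A\subset H^*(F;\F_2)$ of classes of even degrees at least $2m$, finite in each degree, such that
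$$h^*(F)=\begin{cases}
\Lambda[\rho\iota]\otimes\bigotimes_{a\in\mathcal A}E(a)&\text{if }G=\Z;\\[2pt]
\Lambda[\rho\iota]\otimes\F_2[\delta\iota]\otimes\bigotimes_{a\in\mathcal A}E(a)&\text{if }G=\Z/4.
\end{cases}$$
\end{lemma}

\begin{proof}
By Serre \cite{se}, $H^*(F;\F_2)$ is polynomial on the classes $\Sq^I\iota$, with $I=(i_1,i_2,\ldots)$ admissible of excess at most $2m-2$. A final $\Sq^1$ is excluded if $G=\Z$, and is read as $\delta$ if $G=\Z/4$. The generators $\rho\iota$ and $\delta\iota$ are cycles, and all other generators have $i_1\geq2$.

Recall that $\Sq^1\Sq^{2i}=\Sq^{2i+1}$. It follows that $\Sq^1$ matches the generators $a$ with $i_1$ even and excess less than $2m-2$ bijectively with the generators $b$ with $i_1\geq3$ odd. The generators with $i_1$ even and excess exactly $2m-2$ are precisely the classes $\lambda g$, where $g$ is a generator of odd degree. So $H^*(F;\F_2)$ is the tensor product of the differential algebras
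$$\F_2[\rho\iota,\lambda\rho\iota,\lambda^2\rho\iota,\ldots],\qquad\F_2[\delta\iota]\ \ (\text{if }G=\Z/4),\qquad\F_2[a,b,\lambda g,\lambda^2g,\ldots].$$
There is one factor of the last kind for each matched pair $b=\Sq^1a$, and $g$ denotes the member of the pair that has odd degree.

If $s$ is a cycle and a non-zero-divisor in a commutative differential algebra $S$, and $\Sq^1e=s$, then $S\otimes\Lambda[e]\to S/(s)$ is a homology isomorphism. Apply this repeatedly, using $\Sq^1\lambda^{j+1}g=(\lambda^jg)^2$; finitely many steps suffice in each degree. The first factor then has homology $\Lambda[\rho\iota]$, and a factor of the last kind has the homology of its quotient $\F_2[a,b]/(g^2)$. If $g=a$, this homology is $\F_2$. If $g=b$, it has the basis $a^{2i}$, $a^{2i+1}b$ for $i\geq0$. In that case $c(a)$ maps to $ab$, so the homology of the factor is $E(a)$.
\end{proof}

\subsection{The target space at the prime 2}
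Passing to the fiber of a class $t$ kills $\rho t$, and with it all the Steenrod operations on $\rho t$. We pass to the fiber of $2t$ instead. This loses nothing in mod 2 cohomology, but it makes $\rho t$ a $\Sq^1$-boundary.

\begin{lemma}\label{step}
Let $X$ be simply-connected of finite type, and let $t\in H^{2m}(X;G)$ with $m\geq2$. Suppose that, for a graded subalgebra $R$,
$$h^*(X)=\begin{cases}R\otimes\F_2[\rho t]&\text{if }G=\Z;\\
R\otimes\F_2[\rho t]\otimes\Lambda[\delta t]&\text{if }G=\Z/4.\end{cases}$$
Let $X'$ be the homotopy fiber of $2t:X\to K(G,2m)$. Then $H^*(X;\F_2)\to H^*(X';\F_2)$ is injective, and
$$h^*(X')=R\otimes\bigotimes_{a\in\mathcal A'}E(a)$$
for a set $\mathcal A'$ of classes of even degrees at least $2m$, finite in each degree.
\end{lemma}

\begin{proof}
We treat $G=\Z/4$ first. The fiber of $X'\to X$ is $F=K(G,2m-1)$, and its fundamental class $\iota$ transgresses to $2t$. Represent $t$ by an integral cochain $T$ that vanishes on the base point, and write $dT=4Z$. We use the same letters for pullbacks to $X'$. By the definition of transgression, there are integral cochains $U$ and $V$ on $X'$ with
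$$2T=dU+4V,$$
such that $U|_F$ represents $\iota$ mod 4. Applying $d$ gives $dV=2Z$. So $U$ and $V$ define mod 2 cohomology classes $u$ and $v$, and
\begin{equation}\label{uv}
\Sq^1u=\rho t,\qquad\Sq^1v=\delta t,\qquad u|_F=\rho\iota,\qquad v|_F=\delta\iota.
\end{equation}
The classes $\rho\iota$ and $\delta\iota$ generate $H^*(F;\F_2)$ under products and Steenrod operations, so restriction to $F$ is surjective. By the Leray--Hirsch theorem, $H^*(X';\F_2)$ is a free module over $H=H^*(X;\F_2)$, on any lift of a basis of $H^*(F;\F_2)$. This proves the injectivity.

Lift the classes $a\in\mathcal A$ of Lemma \ref{em} to $X'$, keeping their names. Let $D\subset H^*(X';\F_2)$ be the $H$-submodule generated by the monomials
$$u^{\epsilon}v^i\prod_{a\in\mathcal A}a^{2i_a}c(a)^{\epsilon_a},\qquad\epsilon,\epsilon_a\in\{0,1\},\quad i,i_a\geq0.$$
These restrict to cycles forming a basis of $h^*(F)$, so $D$ is free on them. By \eqref{uv}, $D$ is a subcomplex. Filter $D$ and $H^*(X';\F_2)$ by their products with the ideals $H^{\geq s}$. On the associated graded groups, the inclusion of $D$ becomes the inclusion of $H\otimes h^*(F)$, with zero differential, into $H\otimes H^*(F;\F_2)$, with differential $1\otimes\Sq^1$. This is a homology isomorphism, and the filtrations are finite in each degree. Hence the homology of $D$ is $h^*(X')$.

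Put $C=H\oplus Hu$. As a complex,
$$D=(C\oplus Cv)\otimes\F_2[v^2]\otimes\bigotimes_{a\in\mathcal A}E(a),$$
where only the first factor has a nonzero differential. The complex $C$ is the mapping cone of multiplication by $\rho t$ on $H$. This multiplication is injective on $h^*(X)$, so $C$ has homology $R\otimes\Lambda[\delta t]$. In turn, $C\oplus Cv$ is the mapping cone of multiplication by $\delta t$ on $C$. On homology, this multiplication has cokernel $R$ and kernel $R\cdot\delta t$. The cycle $c(v)=v\,\delta t+\lambda\delta t$ lies in $C\oplus Cv$ and projects to the generator $\delta t$ of the kernel. So the homology of $C\oplus Cv$ is $R\oplus R\,c(v)$. This proves the lemma, with $\mathcal A'=\mathcal A\cup\{v\}$.

For $G=\Z$, take $Z=V=0$ and omit $v$. The same argument gives $D=C\otimes\bigotimes E(a)$, where now $C$ has homology $R$, and we take $\mathcal A'=\mathcal A$.
\end{proof}

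\begin{theorem}\label{tower}
There is a simply-connected space $Y$ of finite type, with a map $Y\to BSO$, such that

\textup{(i)} $H^*(Y;\Q)=\Q[p_k,p_{k+1},\ldots]$, and $p_1,\ldots,p_{k-1}$ vanish in this ring;

\textup{(ii)} $2\cdot\Tors H_j(Y;\Z_{(2)})=0$ for $j\leq n$;

\textup{(iii)} the map $H_n(Y;\Z_{(2)})\to\Z_{(2)}^2$ given by pairing with $p_k^2$ and $p_{2k}$ is surjective; and

\textup{(iv)} the image of $H_n(Y)\to H_n(BSO)$ contains $\Tors H_n(BSO)$.
\end{theorem}

\begin{proof}
Starting from $BSO$, apply Lemma \ref{step} with $G=\Z$ to $t=p_1,\ldots,p_{k-1}$ in turn. We obtain a space $X$ over $BSO$ that satisfies (i), and for which
\begin{equation}\label{form}
h^*(X)=\F_2[p_k,p_{k+1},\ldots]\otimes\bigotimes_{a\in\mathcal S}E(a),
\end{equation}
where $\mathcal S$ is a set of classes of positive even degrees, finite in each degree.

If $\mathcal S$ is nonempty, choose $a\in\mathcal S$ of least degree. By \eqref{square}, Lemma \ref{step} applies to $t=\mathfrak P(a)$ with $G=\Z/4$, where $R$ is the product of all the factors in \eqref{form} other than $E(a)$. The new space has the same rational cohomology. It again satisfies \eqref{form}, with $a$ replaced by a set of classes of degrees at least $2|a|$, finite in each degree. So after finitely many such steps, every element of $\mathcal S$ has degree greater than $n$. Let $Y$ be the space reached. It is simply-connected and of finite type, since all the fibers used are 2-connected and of finite type.

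For $j\leq n$, the monomials in $p_k,p_{k+1},\ldots$ of degree $j$ form a basis both of $h^j(Y)$ and of $H^j(Y;\Q)$. So (ii) follows from \eqref{count}.

By (ii), a torsion class in $H^n(Y;\Z_{(2)})$ has order at most 2, so its reduction is a $\Sq^1$-boundary. Hence reduction defines a map
$$\bigl(H^n(Y;\Z_{(2)})/\Tors\bigr)\otimes\F_2\to h^n(Y).$$
The images of $p_k^2$ and $p_{2k}$ are independent. These two classes therefore form a basis of the rank two module $H^n(Y;\Z_{(2)})/\Tors$, and (iii) follows from the universal coefficient theorem.

Finally, every step is injective on mod 2 cohomology, so $H_{n+1}(Y;\F_2)\to H_{n+1}(BSO;\F_2)$ is surjective. Each torsion class in $H_n(BSO)$ has order at most 2, and is thus the integral Bockstein of a mod 2 class. This proves (iv).
\end{proof}

\subsection{Cobordism at the prime 2}
Let $W$ be the double loop space of the 3-connected cover of $S^3$. It is simply-connected, of finite type and rationally acyclic. We use the following theorem of Mahowald \cite{ma}; see also Cohen--May--Taylor \cite{cmt}.

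\begin{theorem}[Mahowald]\label{mah}
There is a map $W\to BSO$ whose Thom spectrum $MW$ has the property that the Thom class $MW\to H\Z$ is a $2$-local equivalence.
\end{theorem}

The mod 2 cohomology of $H\Z$ has a basis of admissible monomials not ending in $\Sq^1$, and $\Sq^1$ matches those of positive degree in pairs. The Thom isomorphism of an oriented bundle commutes with $\Sq^1$. Hence $h^*(W)=\F_2$, and \eqref{count} gives
\begin{equation}\label{W}
2H_j(W;\Z_{(2)})=0\qquad\text{for }j>0.
\end{equation}
For a space $X$ over $BSO$, we map $W\times X$ to $BSO$ by Whitney sum.

\begin{lemma}\label{two}
The class of $M$ lies in the image of $\Omega_n(W\times Y)\otimes\Z_{(2)}\to\Omega_n^{SO}\otimes\Z_{(2)}$.
\end{lemma}

\begin{proof}
The Thom spectrum of $W\times X$ is the smash product of $MW$ with the Thom spectrum of $X$. By Theorem \ref{mah} and the Thom isomorphism, sending a manifold to the image of its fundamental class in $X$ gives a natural isomorphism
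$$\Omega_n(W\times X)\otimes\Z_{(2)}\cong H_n(X;\Z_{(2)}).$$
Since $W$ is rationally acyclic, the normal Pontryagin numbers of an element on the left are the pairings of the Pontryagin monomials of $X$ with the corresponding homology class.

The normal Pontryagin numbers of $M$ are integers, and only those belonging to $p_k^2$ and $p_{2k}$ can be nonzero. By Theorem \ref{tower} (i) and (iii), some element of $\Omega_n(W\times Y)\otimes\Z_{(2)}$ has the same numbers. Its image differs from $[M]$ by a torsion class.

It remains to see that every torsion class is in the image. The inclusion $BSO\to W\times BSO$ splits the forgetful map $\Omega_n(W\times BSO)\to\Omega^{SO}_n$. So a torsion class lifts to a torsion element of
$$\Omega_n(W\times BSO)\otimes\Z_{(2)}\cong H_n(BSO;\Z_{(2)}).$$
By Theorem \ref{tower} (iv), this element comes from $\Omega_n(W\times Y)\otimes\Z_{(2)}$.
\end{proof}

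\subsection{Cobordism away from 2}
Let $BSO\langle4k\rangle$ be the $(4k-1)$-connected cover of $BSO$. We need the following case of \cite[Theorem 1.4]{bs}; for $k\geq32$ it was proved in \cite{bhs}.

\begin{theorem}[Burklund--Hahn--Senger, Burklund--Senger]\label{bhs}
For $k\geq4$, a homotopy sphere that bounds a $(4k-1)$-connected smooth $8k$-manifold also bounds a parallelizable manifold.
\end{theorem}

The two manifolds in the next proof are standard. The exact lattice of Pontryagin numbers of highly connected manifolds is studied by Krannich and Reinhold \cite{kre}.

\begin{lemma}\label{odd}
The class of $M$ lies in the image of $\Omega_n(BSO\langle4k\rangle)\otimes\Z[\frac12]\to\Omega_n^{SO}\otimes\Z[\frac12]$.
\end{lemma}

\begin{proof}
Write $a\sim b$ if $a/b$ is a unit of $\Z[\frac12]$. Take a $4k$-plane bundle over $S^{4k}$ that has Euler number zero and generates $\pi_{4k}(BSO)$. By Bott's theorem, its Pontryagin number is $\sim(2k-1)!$. Plumbing two copies of its disk bundle gives a $(4k-1)$-connected manifold bounded by a homotopy sphere (see \cite[\S2]{kre}). By Theorem \ref{bhs}, this sphere bounds a parallelizable manifold, which framed surgery makes $(4k-1)$-connected. Gluing the two gives a closed $(4k-1)$-connected manifold $N_1$ with
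$$p_k^2[N_1]\sim((2k-1)!)^2.$$
Next, let $j$ be the denominator of $B_{4k}/8k$, where $B_{4k}$ is the Bernoulli number. By Milnor--Kervaire \cite{mk} and Adams' computation of the image of $J$ \cite{adj}, there is a closed almost parallelizable $n$-manifold $N_2$ with
$$p_{2k}[N_2]\sim(4k-1)!\,j.$$
Its other Pontryagin numbers vanish. The normal bundles of $N_1$ and $N_2$ both lift to $BSO\langle4k\rangle$.

For every closed oriented manifold $N$ and every $\xi\in K(N)$, we have
\begin{equation}\label{int}
\langle\ch(\xi)\hat A(N),[N]\rangle\in\Z[\tfrac12]
\end{equation}
by Borel--Hirzebruch \cite[\S25]{bh}. For $\xi=TN\otimes\C-n$, when all Pontryagin classes other than $p_k$ and $p_{2k}$ are set to zero, Newton's identities give
\begin{equation}\label{ch}
\ch(\xi)=\frac{(-1)^{k+1}p_k}{(2k-1)!}+\frac{p_k^2-2p_{2k}}{2\,(4k-1)!}.
\end{equation}
Applying \eqref{int} to $\xi^2$ on $M$ shows that $p_k^2[M]/((2k-1)!)^2\in\Z[\frac12]$. So there is $c\in\Z[\frac12]$ such that all Pontryagin numbers of $[M]-c[N_1]$ vanish, except possibly the number $y'$ belonging to $p_{2k}$.

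For $\xi$ and for the trivial line bundle, the expression in \eqref{int} is a rational combination of Pontryagin numbers. Evaluating these two combinations on $[M]-c[N_1]$, we find
$$\frac{y'}{(4k-1)!}\in\Z[\tfrac12]\qquad\text{and}\qquad\frac{B_{4k}}{8k}\cdot\frac{y'}{(4k-1)!}\in\Z[\tfrac12].$$
Hence $y'\in(4k-1)!\,j\,\Z[\frac12]$. Pontryagin numbers detect $\Omega^{SO}_n\otimes\Z[\frac12]$ (see \cite{st}), so $[M]$ is a $\Z[\frac12]$-linear combination of $[N_1]$ and $[N_2]$.
\end{proof}

\subsection{Existence}
We now combine the two spaces by Zabrodsky's method of mixing homotopy types \cite{za}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be the homotopy fiber of
$$(p_1,\ldots,p_{k-1}):BSO\to\prod_{i=1}^{k-1}K(\Q,4i).$$
The maps from $W\times Y$ and $BSO\langle4k\rangle$ to $BSO$ lift to $P$. All three spaces are simply-connected with rational cohomology $\Q[p_k,p_{k+1},\ldots]$, so the lifts are rational equivalences. Let $B$ be the homotopy pullback of the localizations
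$$(W\times Y)_{(2)}\longrightarrow P_{(0)}\longleftarrow BSO\langle4k\rangle[\tfrac12].$$
It maps to the homotopy pullback of $P_{(2)}\to P_{(0)}\leftarrow P[\frac12]$, which is $P$. We thus obtain $\theta:B\to BSO$.

The space $B$ is simply-connected, as $\pi_2(P_{(0)})=0$. The map $\theta$ agrees with $W\times Y\to BSO$ after localizing at 2, and with $BSO\langle4k\rangle\to BSO$ after inverting 2. In particular, $H_j(B)$ is finitely generated after each of these two localizations, so $B$ has finite type. The localization of a Thom spectrum depends only on the localized map to $BSO$, so we also have
\begin{align*}
\Omega_n(B)\otimes\Z_{(2)}&\cong\Omega_n(W\times Y)\otimes\Z_{(2)},\\
\Omega_n(B)\otimes\Z[\tfrac12]&\cong\Omega_n(BSO\langle4k\rangle)\otimes\Z[\tfrac12],
\end{align*}
compatibly with the maps to oriented cobordism.

We check the conditions of Theorem \ref{real}. Condition (i) holds at 2 by Theorem \ref{tower}, \eqref{W} and the K\"unneth formula. It holds away from 2 by the Hurewicz theorem. Condition (ii) is clear. By Lemmas \ref{two} and \ref{odd}, the class of $M$ in the cokernel of $\Omega_n(B)\to\Omega^{SO}_n$ is annihilated both by an odd number and by a power of 2. This gives (iii). Theorem \ref{real} now proves the first assertion. The second follows from the existence of rational projective planes in dimensions 32, 128 and 256 \cite{su,ks}.

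The last assertion is a standard application of simply-connected surgery \cite{br2}, and it holds for any rational projective plane $M^{8k}$. An element of $[M,G/O]$ determines a stable bundle $\zeta$ and a degree one normal map $g:N\to M$ with total $L$-class $L(N)=g^*(L(M)L(\zeta))$. The assignment $\zeta\mapsto\log L(\zeta)$ defines a homomorphism
$$[M,G/O]\to\Q\alpha\oplus\Q\alpha^2.$$
It is a rational isomorphism, because $G/O\to BSO$ is a rational equivalence. So its image contains $d\Z\alpha\oplus d\Z\alpha^2$ for some $d\geq1$.

Write $L_k(M)=\ell\alpha$ with $\ell\in\Q$. For every sufficiently divisible integer $m$, we can choose a normal map with
$$\log L(\zeta)=m\alpha-(m^2/2+m\ell)\alpha^2.$$
Then $L(\zeta)=1+m\alpha-m\ell\alpha^2$, and $N$ has signature 1. The surgery obstruction vanishes, so we may take $g$ to be a homotopy equivalence. The number $L_k^2[N]=(\ell+m)^2$ takes infinitely many absolute values, and its absolute value is a homeomorphism invariant by Novikov's theorem.
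\end{proof}

\begin{remark}
Let $\F$ be a field and $n>16$. A simply-connected, closed, smooth $n$-manifold with cohomology ring $\F[\alpha]/\langle\alpha^3\rangle$ is a rational projective plane. Indeed, its rational Betti numbers are at most those over $\F$, and they have the same alternating sum. By Theorem \ref{main} and Adams' theorem, such a manifold exists if and only if $\F$ has characteristic different from 2 and dimension $n$ supports a rational projective plane. For $16<n\leq512$, these dimensions are 32, 128 and 256.
\end{remark}

\subsection{A lower bound for the torsion}
The following argument uses Adams operations, in the spirit of the proof of the Hopf invariant one theorem by Adams and Atiyah \cite{aa}.

\begin{lemma}\label{K}
If $\eta\in K(M)$ has Chern character concentrated in degree $n$, then $\tau(M)\langle\ch(\eta),[M]\rangle$ is an integer.
\end{lemma}

\begin{proof}
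Let $F^i\subset K(M)$ be the subgroup of elements that vanish on the $(i-1)$-skeleton. By Atiyah--Hirzebruch \cite[\S2]{ah}, for $i$ even, $F^i/F^{i+2}$ is a subquotient of $H^i(M;\Z)$. Moreover, any class representing an element of $F^i$ has as its rational image the degree $i$ part of the Chern character of that element.

Suppose that a multiple of $\eta$ lies in $F^i$, with $i<n$ even. It is then represented by a torsion class, so multiplying it by $\exp\Tors H^i(M;\Z)$ moves it into $F^{i+2}$. We start from $\eta\in F^2$. The groups $\Tors H^i(M;\Z)$, $\Tors H_{i-1}(M)$ and $\Tors H_{n-i}(M)$ are isomorphic, and therefore
$$\prod_{0<i<n,\ i\text{ even}}\exp\Tors H^i(M;\Z)=\tau(M).$$
Thus $\tau(M)\eta\in F^n$, and the Chern character is integral on $F^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\nu_2$ be the 2-adic order, let $v=\nu_2(k)$, and let $w$ be the number of nonzero binary digits of $k$. Since $\nu_2(n)=v+3$, we must show that
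$$\nu_2(\tau(M))\geq4k-2v-6.$$
In the notation of \eqref{numbers}, the signature formula (see \cite{su}) reads
$$s_k^2x^2+s_{2k}(2y-x^2)=2,\qquad s_i=\frac{2^{2i}(2^{2i-1}-1)|B_{2i}|}{(2i)!}.$$
Here $\nu_2(s_k)=\nu_2(s_{2k})=w-1$. Reducing the formula mod 4 shows that $w\leq2$, as in \cite{fs}. It also shows that if $x$ is even, then $w=1$ and $y$ is odd. Let $\xi=TM\otimes\C-n$, whose Chern character is given by \eqref{ch}.

$\bullet$ {\it Case} (i). $x$ is odd. Apply Lemma \ref{K} to $\eta=\xi^2$, for which $\langle\ch(\eta),[M]\rangle=x^2/((2k-1)!)^2$. We obtain
$$\nu_2(\tau(M))\geq2\nu_2((2k-1)!)=2(2k-w-v-1)\geq4k-2v-6.$$

$\bullet$ {\it Case} (ii). $x$ is even. Then $\nu_2(x^2-2y)=1$. The element $\eta=\psi^3\xi-3^{2k}\xi$ has Chern character concentrated in degree $n$, with
$$\langle\ch(\eta),[M]\rangle=3^{2k}(3^{2k}-1)\,\frac{x^2-2y}{2\,(4k-1)!}.$$
We have $\nu_2(3^{2k}-1)=v+3$, and $\nu_2((4k-1)!)=4k-v-3$ because $w=1$. So Lemma \ref{K} again gives $\nu_2(\tau(M))\geq4k-2v-6$.
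\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem{adj} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{aa} J. F. Adams and M. F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. Oxford 17 (1966), 31--38.

\bibitem{ah} M. F. Atiyah and F. Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. 3, Amer. Math. Soc., 1961, 7--38.

\bibitem{bg} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 469--501.

\bibitem{bh} A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces. II}, Amer. J. Math. 81 (1959), 315--382.

\bibitem{br} W. Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. 74 (1961), 24--51.

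\bibitem{br2} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{bhs} R. Burklund, J. Hahn and A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023), 205--344.

\bibitem{bs} R. Burklund and A. Senger, \emph{On the high-dimensional geography problem}, Geom. Topol. 28 (2024); arXiv:2007.05127.

\bibitem{cmt} F. R. Cohen, J. P. May and L. R. Taylor, \emph{$K(\Z,0)$ and $K(\Z_2,0)$ as Thom spectra}, Illinois J. Math. 25 (1981), 99--106.

\bibitem{fs} J. Fowler and Z. Su, \emph{Smooth manifolds with prescribed rational cohomology ring}, Geom. Dedicata 182 (2016); arXiv:1403.1801.

\bibitem{ks} L. Kennard and Z. Su, \emph{On dimensions supporting a rational projective plane}, J. Topol. Anal. 11 (2019); arXiv:1702.07892.

\bibitem{kre} M. Krannich and J. Reinhold, \emph{Characteristic numbers of manifold bundles over surfaces with highly connected fibers}, J. London Math. Soc. 102 (2020); arXiv:1807.11539.

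\bibitem{kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem{ma} M. Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. 46 (1979), 549--559.

\bibitem{mk} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

\bibitem{se} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{st} R. E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{su} Z. Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. 14 (2014), 421--438; arXiv:1010.3274.

\bibitem{s1} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{za} A. Zabrodsky, \emph{Homotopy associativity and finite CW complexes}, Topology 9 (1970), 121--128.

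\end{thebibliography}

\end{document}
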